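\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,esint}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Rare Events via Annealed Potentials]{Rare Events for Diffuse Interface Energies: A Short Proof via Annealed Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morfe and Wagner showed that the surface tension of a one-dimensional Allen-Cahn energy with interface width $\epsilon$, in a random checkerboard of mesh $\delta \ll \epsilon$, converges to a function of $\kappa = \lim \epsilon^{-1}\delta|\log \epsilon|$. We give a short, self-contained proof of their theorem. The idea is to apply the Modica-Mortola inequality to an annealed double-well potential, so that no rate function has to be constructed or analyzed.

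The proof expresses the limit as the Legendre transform of an explicit integral. It also extends to a random coefficient in the gradient term, a case that was left open.
\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the cost of a phase transition for the energy
\[
\mathscr{F}_{\epsilon,\delta}(u;I) = \int_I \Big( \frac{\epsilon}{2} a(\delta^{-1}x) |u'|^2 + \frac{1}{\epsilon}\theta(\delta^{-1}x) W(u) \Big)\,dx
\]
on a bounded interval $I$ when $\delta \ll \epsilon \ll 1$. The potential $W \geq 0$ is continuous and $\{W=0\}=\{-1,1\}$. The medium is the random checkerboard: $(a,\theta) = (A_z,\Theta_z)$ on $z + (-1/2,1/2)$ for $z \in \Z$, where the pairs $(A_z,\Theta_z)$ are independent copies of a pair $(A,\Theta)$ with $0<\lambda \leq A \leq \Lambda$ and $0<\theta_* \leq \Theta \leq \theta^*$. We take $\theta_*$ to be the essential infimum of $\Theta$ and write $\bar\theta = \E[\Theta]$.

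Fix $q : \R \to [-1,1]$ with $q(\pm\infty) = \pm 1$, and let $x_I$ be the midpoint of $I$. The finite-volume surface tension in the direction $n = \pm 1$ is
\[
\sigma_{\epsilon,\delta}(n;I) = \min \big\{ \mathscr{F}_{\epsilon,\delta}(u;I) \mid u \in H^1(I),\ u(x) = q(\epsilon^{-1} n (x - x_I)) \text{ on } \partial I \big\}.
\]
Nothing below changes if competitors are required to take values in $[-1,1]$. For constant coefficients, Modica and Mortola \cite{MM} identified the limit as $\sigma_W \sqrt{a\theta}$, where\footnote{The factor $2$ is absent from the displayed definition of $\sigma_W$ in \cite{MW2}. It is needed for the variational characterizations of $\bar\sigma$ and $\sigma_*$ used in Section 2 of that paper.}
\[
\sigma_W = \int_{-1}^1 \sqrt{2W(s)}\,ds .
\]
If $\delta$ is small enough compared to $\epsilon$, the same formula holds with homogenized coefficients. Results of this type are due to Ansini, Braides, and Chiad\`o Piat \cite{ABC} for periodic media, and to Wojtowytsch \cite{Woj} and Morfe and Wagner \cite{MW1} for random media. In \cite{MW2}, Morfe and Wagner found that the answer changes once $\delta$ is of order $\epsilon/|\log\epsilon|$, because the interface can then settle in a rare stretch where $\theta$ is unusually small. Our purpose is to give a simpler proof of that result.

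\subsection{The Surface Tension of the 1D Random Checkerboard}

For $t \geq 0$ and $\beta>0$, define
\begin{equation}\label{E: annealed}
\varphi(t) = -\log \E[e^{-t\Theta}], \qquad W_\beta = \frac{\varphi(\beta W)}{\beta}, \qquad \Sigma(\beta) = \int_{-1}^1 \sqrt{2W_\beta(s)}\,ds .
\end{equation}
We call $W_\beta$ the \emph{annealed potential}. It is a deterministic double well, and $\Sigma(\beta)$ is its Modica-Mortola constant. The following statement is \cite[Theorem 1]{MW2}, with the formula \eqref{E: formula} added.

\begin{theorem}\label{T: main}
Suppose that $a \equiv 1$ and $\Theta$ is nonconstant. Set $\bar\sigma = \sigma_W\sqrt{\bar\theta}$, $\sigma_* = \sigma_W \sqrt{\theta_*}$, and
\begin{equation}\label{E: formula}
\check\sigma(\kappa) = \sup_{\beta>0} \Big\{ \Sigma(\beta) - \frac{\kappa}{\beta} \Big\} \quad \text{for } 0 \leq \kappa<\infty, \qquad \check\sigma(\infty) = \sigma_* .
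\end{equation}
Then $\check\sigma : [0,\infty] \to [\sigma_*,\bar\sigma]$ is continuous and nonincreasing, $\check\sigma(0) = \bar\sigma$, and $\check\sigma(\kappa)<\bar\sigma$ for $\kappa>0$. Whenever
\[
\frac{\delta(\epsilon)}{\epsilon} \to 0 \quad\text{and}\quad \frac{\delta(\epsilon)|\log\epsilon|}{\epsilon} \to \kappa \in [0,\infty] \qquad \text{as } \epsilon \downarrow 0,
\]
we have $\sigma_{\epsilon,\delta(\epsilon)}(\pm 1;I) \to \check\sigma(\kappa)$ in probability for every bounded interval $I$.
\end{theorem}

The only earlier proof we know is the one in \cite{MW2}. It starts from a large deviations principle for the surface tension of a window of size $r$, whose rate function $J_r$ is an infimum, over all profiles, of Legendre transforms. One then has to study the continuity, finiteness, and strict monotonicity of these functions, send $r \to \infty$, and invert the limit. The boundary condition and the upper bound at $\kappa=0$ are handled by appeal to other papers.

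We fix the dual variable $\beta$ first and minimize over profiles afterwards. The minimization is then the classical one for the potential $W_\beta$, and it can be done exactly. The Modica-Mortola inequality gives the lower bound, its equality case gives the upper bound, and the properties of $\check\sigma$ are read off from \eqref{E: formula}. No large deviations theorem or homogenization result is invoked. Beyond calculus, we use the Arzel\`a-Ascoli theorem and the inequalities of Jensen, Markov, and Chebyshev.

Several ingredients are borrowed. From \cite{MW2} we keep the rescaling, the bound on the length of a transition layer, the passage to a finite set of profiles, and the counting of windows. Balancing an exponentially small probability against the number of windows is the mechanism of the Erd\H{o}s-R\'enyi law \cite{ER}; see \cite{Book,Deh,Najim} for weighted and functional versions. The exponential bound and the change of measure are those of Chernoff and Cram\'er (see \cite[Section 2.2]{DZ}). Formula \eqref{E: formula} has the same form as the ground state energy of Derrida's random energy model \cite{Der}.

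\subsection{Further Consequences of the Method}

The next two results are not needed for Theorem \ref{T: main}. The first determines when $\check\sigma$ reaches its minimum.

\begin{corollary}\label{C: threshold}
In the setting of Theorem \ref{T: main}, a finite $\kappa$ satisfies $\check\sigma(\kappa) = \sigma_*$ if and only if
\[
\kappa \geq \kappa_c \coloneqq \log\Big(\frac{1}{\P\{\Theta = \theta_*\}}\Big) \int_{-1}^1 \frac{ds}{\sqrt{2\theta_* W(s)}} \in (0,\infty].
\]
\end{corollary}

It is stated without proof in \cite[Remark 1]{MW2} that an atom at $\theta_*$ makes $\kappa_c$ finite. By the corollary, one also needs $W^{-1/2}$ to be integrable, which fails for $W(s) = (1-s^2)^2$.

The second result removes the assumption $a \equiv 1$. Such an extension was anticipated in \cite[Section 1.1]{MW2}.

\begin{theorem}\label{T: general}
Suppose that $A\Theta$ is nonconstant, with essential infimum $c_*$, and let $\bar a = \E[A^{-1}]^{-1}$. Then the conclusions of Theorem \ref{T: main} hold with $\bar\sigma = \sigma_W\sqrt{\bar a\bar\theta}$ and $\sigma_* = \sigma_W\sqrt{c_*}$, provided $\varphi$ in \eqref{E: annealed} is defined instead by
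\begin{equation}\label{E: implicit}
\E\big[\exp\big(\varphi(t)A^{-1} - t\Theta\big)\big] = 1 .
\end{equation}
\end{theorem}

For $\kappa = \infty$, this recovers \cite[Proposition 1]{MW2} when $c_*$ is the product of the essential infima of $A$ and $\Theta$, for instance when they are independent. In general, that product must be replaced by $c_*$.

\tableofcontents

\section{Annealed Potentials and the 1D Random Checkerboard}\label{S: main}

This section contains the entire proof of Theorem \ref{T: main}. Since the law of the medium is invariant under reflection, we only consider $n=1$.

Put $\gamma = \delta(\epsilon)/\epsilon$, $J = \epsilon^{-1}I$, and $R = |J|$. The hypotheses become
\begin{equation}\label{E: scales}
\gamma \to 0, \qquad R \to \infty, \qquad \gamma\log R \to \kappa .
\end{equation}
With $\theta_\gamma = \theta(\gamma^{-1}\cdot)$, the substitution $x = \epsilon y$ shows that $S_\epsilon \coloneqq \sigma_{\epsilon,\delta(\epsilon)}(1;I)$ is the minimum of
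\[
F(u;J) = \int_J \Big( \frac12|u'|^2 + \theta_\gamma W(u) \Big)\,dy
\]
over functions equal to $q(-R/2)$ and $q(R/2)$ at the left and right ends of $J$. These boundary values tend to $-1$ and $1$. Below, ``with high probability'' means with probability tending to one as $\epsilon \downarrow 0$.

\subsection{The Lower and Upper Bounds}\label{S: bounds}

By the definition of $\varphi$,
\begin{equation}\label{E: density}
\E[e^{\varphi(t) - t\Theta}] = 1 \quad\text{for every } t \geq 0 .
\end{equation}
Under the probability measure with this density, $\Theta$ has mean $\varphi'(t)$ and variance $-\varphi''(t)>0$. Thus $\varphi$ is smooth, increasing, and strictly concave, and
\begin{equation}\label{E: phi}
\varphi(0) = 0, \qquad \varphi'(0) = \bar\theta, \qquad \lim_{t\to\infty} \varphi(t)/t = \theta_* .
\end{equation}
The limit holds because $\P\{\Theta \leq c\}e^{-ct} \leq \E[e^{-t\Theta}] \leq e^{-\theta_* t}$ for each $c>\theta_*$. Setting $W_0 = \varphi'(0) W$, we conclude that
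\begin{equation}\label{E: Sigma}
\Sigma \text{ is continuous and strictly decreasing}, \quad \Sigma(0) = \bar\sigma, \quad \Sigma(\infty) = \sigma_* .
\end{equation}

For $\beta \geq 0$, let $V_\beta = W\varphi'(\beta W)$. Concavity gives $0 \leq V_\beta \leq W_\beta \leq W_0 = V_0$. We define an energy and an entropy by
\begin{equation}\label{E: energy entropy}
\cE(\beta) = \int_{-1}^1 \frac{W_\beta + V_\beta}{\sqrt{2W_\beta}}\,ds, \qquad
\cH(\beta) = \beta\int_{-1}^1 \frac{W_\beta - V_\beta}{\sqrt{2W_\beta}}\,ds .
\end{equation}
Both integrands lie between $0$ and $\sqrt{2W_0}$. By dominated convergence and inspection,
\begin{equation}\label{E: relations}
\cE \text{ is continuous}, \quad \cE(0) = \bar\sigma, \quad \cE \leq \Sigma, \quad \cH(\beta) = \beta\big(\Sigma(\beta) - \cE(\beta)\big).
\end{equation}

The theorem will follow from two estimates.

\begin{prop}\label{P: lower}
If $\kappa<\infty$ and $\beta,\eta>0$, then $S_\epsilon \geq \Sigma(\beta) - \kappa/\beta - \eta$ with high probability.
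\end{prop}

\begin{prop}\label{P: upper}
Let $\beta \geq 0$ and $\eta>0$. If $\cH(\beta)<\kappa$ or $\beta = 0$, then $S_\epsilon \leq \cE(\beta) + \eta$ with high probability.
\end{prop}

\subsection{Proof of Proposition \ref{P: lower}}

We replace $\theta_\gamma W$ by $W_\beta$ in one transition layer and bound the error. For a bounded, compactly supported function $w \geq 0$, let
\[
X(w) = \int_\R \big( \theta_\gamma w - \varphi(w) \big)\,dy .
\]
Denote the cells of $\theta_\gamma$ by $C_z = \gamma z + (-\gamma/2,\gamma/2)$. If $w$ is deterministic, then independence, Jensen's inequality, and \eqref{E: density} give
\begin{equation}\label{E: moment}
\E[e^{-X(w)/\gamma}] = \prod_z \E\Big[\exp \fint_{C_z} \big(\varphi(w) - \Theta_z w\big)\,dy\Big] \leq \prod_z \fint_{C_z} \E[e^{\varphi(w) - \Theta_z w}]\,dy = 1 .
\end{equation}
Also, $\theta$ and $\varphi'$ are bounded, so $|X(w) - X(\tilde w)| \leq C\|w - \tilde w\|_{L^1}$ with a deterministic constant $C$ independent of $\epsilon$.

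\textit{Step 1: The Modica-Mortola Inequality.} Fix $\nu \in (0,1)$. The asserted bound is below $\bar\sigma$, so only competitors with $F(u;J) \leq \bar\sigma$ matter. For small $\epsilon$, such a $u$ starts below $-1+\nu$ and ends above $1-\nu$. Let $y_1$ be the first point where $u = 1-\nu$, and let $y_0$ be the last point before $y_1$ where $u = -1+\nu$. Then $|u| \leq 1-\nu$ on $[y_0,y_1]$, and hence
\[
y_1 - y_0 \leq r \coloneqq \frac{\bar\sigma}{\theta_* \min_{|s| \leq 1-\nu} W(s)} .
\]
Put $w_u = \beta W(u)\mathbf{1}_{[y_0,y_1]}$. Since $\frac12|u'|^2 + W_\beta(u) \geq \sqrt{2W_\beta(u)}\,u'$,
\begin{equation}\label{E: MM}
\begin{aligned}
F(u;J) &\geq \int_{y_0}^{y_1} \Big(\frac12|u'|^2 + W_\beta(u)\Big)\,dy + \frac{X(w_u)}{\beta} \\
&\geq \int_{-1+\nu}^{1-\nu}\sqrt{2W_\beta}\,ds + \frac{X(w_u)}{\beta}.
\end{aligned}
\end{equation}

\textit{Step 2: A Union Bound.} Let $K$ be the set of functions $\beta W(v)\mathbf{1}_{[c,d]}$, where $0 \leq c \leq d \leq r+1$ and $v \in H^1((0,r+1);[-1,1])$ satisfies $\int |v'|^2 \leq 2\bar\sigma$. These $v$ are equicontinuous, so $K$ is totally bounded in $L^1$ by the Arzel\`a-Ascoli theorem. Choose a $\nu$-net $w_1,\dots,w_N \in K$. It is deterministic and independent of $\epsilon$.

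For $u$ as in Step 1, we have $w_u(\cdot + k) \in K$ with $k = \lfloor y_0 \rfloor$, and this integer ranges over a deterministic set of at most $R+2$ values. By \eqref{E: moment} and Markov's inequality, the probability that $X(w_i(\cdot - k)) \leq -\kappa-\nu$ for some $i$ and some such $k$ is at most
\[
N(R+2)e^{-(\kappa+\nu)/\gamma},
\]
which tends to zero by \eqref{E: scales}. So, with high probability, $X(w_u) \geq -\kappa - (1+C)\nu$ for all these $u$ at once. Inserting this in \eqref{E: MM}, with $\nu$ chosen small enough, proves the proposition. \qed

\subsection{Proof of Proposition \ref{P: upper}}

We test with translates of the optimal profile for $W_\beta$. Fix $\nu \in (0,1/2)$, with $\cH(\beta) + \nu<\kappa$ if $\beta>0$. By separation of variables, there are $L<\infty$ and an increasing $v \in C^1([0,L])$ such that
\[
v' = \sqrt{2W_\beta(v)}, \qquad v(0) = -1+\nu, \qquad v(L) = 1-\nu .
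\]
Let $G$ be the event $\{F(v;(0,L)) \leq \cE(\beta) + \nu\}$.

\textit{Step 1: One Window.} We claim that $R\,\P(G) \to \infty$. With $z$ ranging over the integers in $[0,L/\gamma]$, set
\[
t_z = \beta W(v(\gamma z)), \qquad D = \prod_z e^{\varphi(t_z) - t_z\Theta_z}, \qquad d\Q = D\,d\P .
\]
By \eqref{E: density}, $\Q$ is a probability measure under which the $\Theta_z$ are independent with means $\varphi'(t_z)$. We have
\begin{align*}
F(v;(0,L)) &= \int_0^L W_\beta(v)\,dy + \gamma\sum_z \Theta_z W(v(\gamma z)) + o(1), \\
\gamma\log D &= \gamma\sum_z \big(\varphi(t_z) - t_z\Theta_z\big),
\end{align*}
where the $o(1)$ is uniform in the medium because $W(v)$ is uniformly continuous. Under $\Q$, the two normalized sums have variance $O(\gamma)$, and their means are Riemann sums. Chebyshev's inequality therefore gives, in $\Q$-probability,
\begin{equation}\label{E: LLN}
\begin{aligned}
F(v;(0,L)) &\to \int_0^L (W_\beta + V_\beta)(v)\,dy \leq \cE(\beta), \\
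\gamma\log D &\to \beta\int_0^L (W_\beta - V_\beta)(v)\,dy \leq \cH(\beta).
\end{aligned}
\end{equation}
The inequalities follow from the substitution $s = v(y)$, as the integrands in \eqref{E: energy entropy} are nonnegative.

If $\beta = 0$, then $\Q = \P$, so $\P(G) \to 1$ and the claim holds. Otherwise, for small $\epsilon$,
\[
\P(G) \geq e^{-(\cH(\beta)+\nu)/\gamma}\,\Q\big(G \cap \{\gamma\log D \leq \cH(\beta)+\nu\}\big) \geq \tfrac12 e^{-(\cH(\beta)+\nu)/\gamma},
\]
and the claim follows from \eqref{E: scales}.

\textit{Step 2: Many Windows.} For $\gamma<1$, pick $\ell \in \gamma\Z \cap [L+1,L+2]$. No cell meets two of the windows $k\ell + [0,L]$, $k \in \Z$, so the corresponding translates of $G$ are independent, each with probability $\P(G)$. For large $R$, at least $R/(2L+4)$ windows lie in $J$ at distance at least $2$ from $\partial J$. The probability that the event fails in all of them is at most $\exp(-R\,\P(G)/(2L+4))$, which tends to zero.

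Take a window where the event occurs. Let $u$ be the translate of $v$ there, and let $u=-1$ to its left and $u=1$ to its right, except on the four unit intervals next to the ends of the window and of $J$. On those intervals, interpolate linearly so that $u$ is continuous and has the prescribed boundary values. For small $\epsilon$, these values are within $\nu$ of $\mp1$, and so
\[
S_\epsilon \leq F(u;J) \leq \cE(\beta) + \nu + 4\Big( \frac{\nu^2}{2} + \theta^* \max_{1-\nu \leq |s| \leq 1} W(s) \Big).
\]
This is at most $\cE(\beta)+\eta$ if $\nu$ was chosen small enough. \qed

\subsection{Proof of Theorem \ref{T: main}}\label{S: conclusion}

\textit{Step 1: Properties of $\check\sigma$.} By \eqref{E: Sigma}, $\check\sigma$ takes values in $[\sigma_*,\bar\sigma]$ and $\check\sigma(0) = \bar\sigma$. On $[0,\infty)$, it is a supremum of decreasing affine functions. It is therefore nonincreasing, convex, and lower semicontinuous there, and hence continuous. Splitting the supremum at any $b>0$ gives
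\[
\check\sigma(\kappa) \leq \max\{\bar\sigma - \kappa/b,\ \Sigma(b)\}.
\]
Thus $\check\sigma(\kappa)<\bar\sigma$ for $\kappa>0$. Sending $\kappa \to \infty$ and then $b \to \infty$ proves continuity at infinity.

\textit{Step 2: Lower Bound.} For $\kappa<\infty$, apply Proposition \ref{P: lower} with a nearly optimal $\beta$. For $\kappa = \infty$, the inequality $\frac12|u'|^2 + \theta_\gamma W(u) \geq \sqrt{2\theta_* W(u)}\,u'$ gives $S_\epsilon \geq \sigma_* - o(1)$.

\textit{Step 3: Upper Bound.} For $\kappa = 0$, apply Proposition \ref{P: upper} with $\beta = 0$. For $\kappa \in (0,\infty]$, take any $x \in (\check\sigma(\kappa),\bar\sigma)$. Since $x>\sigma_*$, \eqref{E: Sigma}, \eqref{E: relations}, and the intermediate value theorem provide $\beta>0$ with $\cE(\beta) = x$. Then
\[
\cH(\beta) = \beta\big(\Sigma(\beta) - x\big)<\kappa ,
\]
trivially if $\kappa=\infty$, and because $\Sigma(\beta) - \kappa/\beta \leq \check\sigma(\kappa)<x$ otherwise. By Proposition \ref{P: upper}, $S_\epsilon \leq x+\eta$ with high probability for each $\eta>0$. As $x$ can be taken arbitrarily close to $\check\sigma(\kappa)$, the proof is complete. \qed

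\section{The Saturation Threshold and Nonconstant Gradient Coefficients}

In this section, we prove the two supplementary results from the introduction.

\subsection{Proof of Corollary \ref{C: threshold}}

By \eqref{E: formula}, $\check\sigma(\kappa) = \sigma_*$ exactly when $\kappa \geq \beta(\Sigma(\beta) - \sigma_*)$ for all $\beta>0$. The function $g(t) = \varphi(t) - \theta_* t = -\log\E[e^{-t(\Theta-\theta_*)}]$ increases from $0$ to $-\log\P\{\Theta = \theta_*\}$, and
\[
\beta(\Sigma(\beta) - \sigma_*) = \int_{-1}^1 \frac{2g(\beta W)}{\sqrt{2W_\beta} + \sqrt{2\theta_* W}}\,ds .
\]
As $\beta \uparrow \infty$, the numerator increases and the denominator decreases to $2\sqrt{2\theta_* W}$. By monotone convergence, the supremum over $\beta$ is $\kappa_c$. \qed

\subsection{Proof of Theorem \ref{T: general}}

We follow Section \ref{S: main} and give each change. The gradient term in $F$ is now $\frac12 a_\gamma|u'|^2$, where $a_\gamma = a(\gamma^{-1}\cdot)$.

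\textit{Step 1: The Function $\varphi$.} The map $(p,t) \mapsto \E[\exp(pA^{-1} - t\Theta)]$ is smooth. For fixed $t$, it has positive derivative in $p \in \R$ and range $(0,\infty)$. So \eqref{E: implicit} defines a smooth function $\varphi$ with $\varphi(0)=0$. Let $\E_t$ be the expectation with density $\exp(\varphi(t)A^{-1} - t\Theta)$, and let $\alpha(t) = \E_t[A^{-1}] \in [\Lambda^{-1},\lambda^{-1}]$. Differentiating \eqref{E: implicit} twice gives
\[
\alpha(t)\varphi'(t) = \E_t[\Theta], \qquad \alpha(t)\varphi''(t) = -\E_t\big[(\varphi'(t)A^{-1} - \Theta)^2\big]<0,
\]
where the inequality is strict because $A\Theta$ is nonconstant. The quantity $\E[\exp(t(cA^{-1} - \Theta))]$ is at most $1$ if $c = c_*$, and tends to infinity with $t$ if $c>c_*$. Hence $\varphi(t)/t \to c_*$. Thus $\varphi$ is increasing and strictly concave, and \eqref{E: phi} holds with $\bar a\bar\theta$ and $c_*$ in place of $\bar\theta$ and $\theta_*$. This is all that was used for \eqref{E: Sigma} and \eqref{E: relations}.

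\textit{Step 2: Proposition \ref{P: lower}.} Take $X(w) = \int (\theta_\gamma w - a_\gamma^{-1}\varphi(w))\,dy$. It is still uniformly Lipschitz in $L^1$, and the computation \eqref{E: moment} goes through by \eqref{E: implicit}. The final bound in \eqref{E: MM} now follows from
\[
\tfrac12 a_\gamma|u'|^2 + a_\gamma^{-1}W_\beta(u) \geq \sqrt{2W_\beta(u)}\,u' .
\]
In the definition of $K$, replace $2\bar\sigma$ by $2\bar\sigma/\lambda$. The rest of the proof is unchanged.

\textit{Step 3: Proposition \ref{P: upper}.} Let $v$ go from $-1+\nu$ to $1-\nu$ on $[0,L]$ and solve $v' = \alpha(\beta W(v))\sqrt{2W_\beta(v)}$. Define $t_z$ and $\Q$ as before, now with $D = \prod_z \exp(\varphi(t_z)A_z^{-1} - t_z\Theta_z)$. Under $\Q$, the pairs $(A_z^{-1},\Theta_z)$ are independent, with means $\alpha(t_z)\,(1,\varphi'(t_z))$. We test with the usual one-dimensional corrected profile
\[
\tilde v(y) = -1+\nu + \int_0^y a_\gamma^{-1}\sqrt{2W_\beta(v)}\,dy' .
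\]
Chebyshev's inequality gives $\tilde v(y) \to v(y)$ in $\Q$-probability for each $y$. The convergence is uniform on $[0,L]$, since these functions have a common Lipschitz constant. We may therefore replace $W(\tilde v)$ by $W(v)$ in the energy. Since $\frac12 a_\gamma|\tilde v'|^2 = a_\gamma^{-1}W_\beta(v)$, the argument for \eqref{E: LLN} yields
\begin{align*}
F(\tilde v;(0,L)) &\to \int_0^L \alpha(\beta W(v))\,(W_\beta + V_\beta)(v)\,dy \leq \cE(\beta), \\
\gamma\log D &\to \beta\int_0^L \alpha(\beta W(v))\,(W_\beta - V_\beta)(v)\,dy \leq \cH(\beta)
\end{align*}
in $\Q$-probability. Here the factor $\alpha$ cancels in the substitution $s = v(y)$.

Let $G$ be the event that $F(\tilde v;(0,L)) \leq \cE(\beta)+\nu$ and $1-2\nu \leq \tilde v(L) \leq 1$. It depends only on the medium in $[0,L]$, and on it the increasing function $\tilde v$ takes values in $[-1,1]$. We have $\Q(G) \to 1$, so $R\,\P(G) \to \infty$ and a good window exists with high probability, as before. Each of the four interpolations now costs at most $2\Lambda\nu^2 + \theta^*\max_{1-2\nu \leq |s| \leq 1}W(s)$, which vanishes with $\nu$.

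\textit{Step 4: Conclusion.} Section \ref{S: conclusion} applies as written, except that the lower bound for $\kappa = \infty$ uses $\frac12 a_\gamma|u'|^2 + \theta_\gamma W(u) \geq \sqrt{2c_*W(u)}\,u'$. \qed

\begin{thebibliography}{99}

\bibitem{ABC} N.~Ansini, A.~Braides, and V.~Chiad\`o Piat. Gradient theory of phase transitions in composite media. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 133:265--296, 2003.

\bibitem{Book} S.~A. Book. The Erd\H{o}s-R\'enyi new law of large numbers for weighted sums. \emph{Proc. Amer. Math. Soc.}, 38:165--171, 1973.

\bibitem{Deh} P.~Deheuvels. Functional Erd\H{o}s-R\'enyi laws. \emph{Studia Sci. Math. Hungar.}, 26:261--295, 1991.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{Der} B.~Derrida. Random-energy model: An exactly solvable model of disordered systems. \emph{Phys. Rev. B}, 24:2613--2626, 1981.

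\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. On a new law of large numbers. \emph{J. Analyse Math.}, 23:103--111, 1970.

\bibitem{MM} L.~Modica and S.~Mortola. Un esempio di $\Gamma^-$-convergenza. \emph{Boll. Un. Mat. Ital. B (5)}, 14:285--299, 1977.

\bibitem{MW1} P.~S. Morfe and C.~Wagner. Diffuse interface energies with microscopic heterogeneities I: Homogenization. arXiv:2408.14914.

\bibitem{MW2} P.~S. Morfe and C.~Wagner. Diffuse interface energies with microscopic heterogeneities II: Rare events. arXiv:2606.17968.

\bibitem{Najim} J.~Najim. Large deviations for independent random variables -- Application to Erd\H{o}s-R\'enyi's functional law of large numbers. \emph{ESAIM Probab. Stat.}, 9:116--142, 2005.

\bibitem{Woj} S.~Wojtowytsch. A note on spatially inhomogeneous Cahn-Hilliard energies. arXiv:2408.02154.

\end{thebibliography}

\end{document}
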